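\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,dsfont,geometry,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{theor}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{remar}{Remark}

\newcommand*\dd{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title{Boltzmann--Grad limit for the inelastic Lorentz gas:\\
a short derivation, with convergence in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Dolmaire and Nota which derives the inelastic linear Boltzmann equation from a dissipative Lorentz gas with Poisson scatterers, in any dimension $d\geq2$. Following Gallavotti, we bound the law of the particle only from below. Recollisions and interferences are then controlled by a single estimate, obtained by varying the length of one free flight of the limit process. The proof uses no cut-off parameter and no well-posedness theory for the particle system. It gives convergence in total variation, with constants independent of the restitution coefficient. The known rate $\eps^{1/4}$ holds with a first moment in place of an exponential one. With a second moment the rate is $\eps$ for $d\geq3$ and $\eps|\log\eps|$ for $d=2$. We include the existence and uniqueness of weak solutions, and we correct a factor $2$ in the normalization of the original statement.
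\end{abstract}

\noindent
\textbf{Keywords:} Boltzmann--Grad Limit; Lorentz Gas; Inelastic Collisions; Linear Boltzmann Equation; Random Flight; Total Variation

\tableofcontents

\section{Introduction}

A kinetic equation replaces a deterministic dynamics, which remembers its past, by a random dynamics without memory. To derive the equation is to show that this memory becomes negligible in a scaling limit. The Lorentz gas, where a point particle moves among fixed random obstacles, is the basic model for this question.

In this article the obstacles are balls of radius $\eps$ in $\R^d$, $d\geq2$, whose centers form a Poisson process of intensity $\lambda\eps^{1-d}$. The collisions are inelastic. At a point with normal $\omega\in\Sph$, the velocity $v$ becomes
\begin{equation}\label{scatt}
\kappa_\omega(v)=v-(1+r)(v\cdot\omega)\omega,\qquad\text{so that}\quad r|v|\leq|\kappa_\omega(v)|\leq|v|,
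\end{equation}
where $r\in(0,1]$ is the restitution coefficient. The limit $\eps\to0$ is governed by the inelastic linear Boltzmann equation
\begin{equation}\label{boltz}
\partial_tf+v\cdot\nabla_xf=\frac\lambda2\int_{\Sph}|v\cdot\omega|\Big[\frac1{r^2}f\big(t,x,\kappa_\omega^{-1}(v)\big)-f(t,x,v)\Big]\dd\omega .
\end{equation}
This is the main theorem of Dolmaire and Nota \cite[Theorem 1]{DN}, up to the normalization discussed in Remark \ref{rem:conv}. Our purpose is to give a simpler proof, which also yields a stronger conclusion.

\paragraph{State of the art on the elastic Lorentz gas.}
The case $r=1$ is due to Gallavotti \cite{Ga}. He integrates out the scatterers that are not hit, parametrizes the others by collision times and angles, and disposes of recollisions by conservation of mass; see the account in \cite[Section 2]{Go1}. Spohn \cite{Sp} proved convergence of the process, Boldrighini, Bunimovich and Sinai \cite{BBS} treated a fixed typical configuration, and Golse \cite{Go2} gave a variant based on an integral equation. These results come without a rate.

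Rates require an estimate of the events that carry memory. Basile, Nota, Pezzotti and Pulvirenti \cite{BNPP}, building on \cite{DP,DR}, obtain an error of order $\eps^{1/2}$ in the plane. Lutsko and T\'oth \cite{LT} couple the particle with the limit process in $d=3$, and show by Green function estimates that the two agree up to times $o(\eps^{-1})$. They indicate a logarithmic loss for $d=2$. Their work and its refinement \cite{MW} reach much longer times than ours. For the Rayleigh gas, Matthies, Stone and Theil \cite{MST} also deduce convergence from a one-sided comparison on good collision histories.

\paragraph{The inelastic model and its difficulties.}
For $r<1$, the only derivation known to us is that of \cite{DN}. Since speeds grow along backward trajectories, it uses the forward flow, following \cite{NV}, and so do we. The authors first show that this flow is almost surely well defined. They then expand the averaged observable in an exact series and compare it with the solution of the adjoint equation. Two events must be removed: \emph{recollisions}, where the path returns to an earlier scatterer, and \emph{interferences}, where a later scatterer obstructs an earlier flight. This takes five families of pathological sets, three cut-off exponents, and a long lemma on the direction of $\kappa_\omega(v)$ \cite[Lemma 1 and Appendix B]{DN}.

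We return instead to Gallavotti's lower bound and mass argument, for which we claim no novelty. It reduces the problem to showing that a collision point of the limit process is rarely close to the line of a non-adjacent flight. Our contribution is the treatment of this event. Interferences are usually estimated by varying the duration of the flight that ends at the \emph{scatterer}, as in \cite[Proposition 6]{DN}. This brings in the angle between two arbitrary flights, and leaves recollisions to a separate argument. We vary the flight next to the \emph{line}. The only angle that appears is then the deflection in a single collision, which is explicit, and the same computation covers recollisions. The estimate needs no cut-off, coupling or Green function, and it is the same for all $d$ and $r$.

\paragraph{Plan of the paper.}
Section 2 contains the definitions, the theorem and the outline of its proof. In Section 3 we identify the weak solution of \eqref{boltz} with the law of a random flight. The derivation itself is Section 4. No result of \cite{DN} is used.

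\paragraph{Notations.}
We write $z=(x,v)\in\R^{2d}$, $a_-=\max(-a,0)$ and $\langle f,\varphi\rangle=\int\varphi\dd f$. The total variation norm is $\|f\|_{TV}=\sup\{\langle f,\varphi\rangle:\varphi\text{ Borel},\ |\varphi|\leq1\}$. The Lebesgue measure of a set $B$ is $|B|$, and $b_n$ is the volume of the unit ball of $\R^n$. We set $\nu=\lambda b_{d-1}$, so that
\[
\lambda\int_{\Sph}(v\cdot\omega)_-\dd\omega=\nu|v| .
\]
The letter $C$ denotes constants that depend only on $d$ and $\lambda$. For $0<\eps\leq1$ we put
\[
\rho(\eps)=\eps\quad\text{if }d\geq3,\qquad\qquad\rho(\eps)=\eps\,(1+|\log\eps|)\quad\text{if }d=2 .
\]

\section{Model, main result and strategy}

\subsection{The model}

Fix $d\geq2$, $r\in(0,1]$ and $\lambda>0$. Let $c\subset\R^d$ be a Poisson process whose intensity $\mu_\eps$ obeys the Boltzmann--Grad scaling
\begin{equation}\label{BG}
\mu_\eps\,\eps^{d-1}=\lambda .
\end{equation}
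Its law is denoted by $\PP_{\mu_\eps}$. The scatterers are the closed balls of radius $\eps$ centered at the points of $c$. They may overlap.

\begin{defin}[Generalized forward flow]
The particle starts from $z=(x,v)$ and moves freely. Whenever its position $x(s)$ reaches the scatterer centered at some $y\in c$, its velocity changes according to \eqref{scatt}, with $\omega=(x(s)-y)/\eps$. Velocities are taken right continuous. The flow is \emph{defined on $[0,t]$} if $\dist(x,c)>\eps$ and this construction reaches time $t$ after finitely many collisions, each with a single scatterer. In that case $\widetilde T^t_{c,\eps}(z)$ is the state at time $t$. Otherwise $\widetilde T^t_{c,\eps}(z)=z$.
\end{defin}

\begin{defin}[Microscopic solution]
For a probability measure $f_0$ on $\R^{2d}$, the \emph{microscopic solution} is the family of probability measures
\[
f_\eps(t)(A)=\int\PP_{\mu_\eps}\big(\widetilde T^t_{c,\eps}(z)\in A\big)f_0(\dd z),\qquad A\subset\R^{2d}\text{ Borel}.
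\]
\end{defin}

\subsection{Main result}

Since $\kappa_{-\omega}=\kappa_\omega$, the adjoint of the collision operator in \eqref{boltz} is
\[
\mathcal L\varphi=K\varphi-\nu|v|\varphi,\qquad K\varphi(x,v)=\lambda\int_{\Sph}(v\cdot\omega)_-\,\varphi\big(x,\kappa_\omega(v)\big)\dd\omega .
\]

\begin{defin}[Weak solution]\label{def:weak}
A \emph{weak solution} of \eqref{boltz} with initial datum $f_0$ is a family $(f(t))_{t\geq0}$ of finite non-negative Borel measures on $\R^{2d}$, continuous in $t$ against bounded continuous functions, such that $f(0)=f_0$, $\langle f(t),|v|\rangle<\infty$ for each $t$, and
\begin{equation}\label{weak}
\langle f_0,\Phi(0)\rangle+\int_0^\infty\big\langle f(s),(\partial_s+v\cdot\nabla_x+\mathcal L)\Phi(s)\big\rangle\dd s=0
\end{equation}
for all $\Phi\in\mathcal C_c^\infty([0,\infty)\times\R^{2d})$.
\end{defin}

\begin{theor}[Derivation of the inelastic linear Boltzmann equation]\label{thm}
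Let $f_0$ be a probability measure on $\R^{2d}$ with $\langle f_0,|v|\rangle<\infty$. Then \eqref{boltz} has a unique weak solution $f$ with initial datum $f_0$. Under the scaling \eqref{BG}, for all $0<\eps\leq1$ and $t\geq0$,
\begin{equation}\label{main}
\|f_\eps(t)-f(t)\|_{TV}\leq C\int\min\big\{1,\ \rho(\eps)(1+t|v|)^2\big\}f_0(\dd z).
\end{equation}
In particular, for every bounded Borel function $\varphi$ and all $0\leq t\leq T$,
\begin{equation}\label{quarter}
\big|\langle f_\eps(t),\varphi\rangle-\langle f(t),\varphi\rangle\big|\leq C\,\big(1+T\langle f_0,|v|\rangle\big)\,\|\varphi\|_\infty\,\eps^{1/4}.
\end{equation}
\end{theor}

\noindent
Theorem 1 of \cite{DN} assumes $\langle f_0,e^{|v|^p}\rangle<\infty$ for some $p>1$, and asserts weak-$*$ convergence at the rate $\eps^{1/4}$, with a constant that depends on $f_0$ and $\varphi$ only through this moment and $\|\varphi\|_\infty$. It follows from \eqref{quarter}, because $|v|\leq e^{|v|^p}$. If $f_0$ has a second moment in $v$, then \eqref{main} gives the rate $\rho(\eps)$.

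\begin{remar}\label{rem:conv}
Two conventions of \cite{DN} have to be adjusted. Both can be tested on $f_0=\delta_{(x,v)}$ with $v\neq0$. By Section 3, $f(t)$ then has an atom of mass $e^{-\lambda b_{d-1}|v|t}$ at $(x+tv,v)$, since only a path without deflection reaches that point.

First, \cite{DN} takes $\lambda=1$ in \eqref{BG} but writes \eqref{boltz} with $\lambda=2$. The proof of its Proposition 7 identifies $\int_{\Sph}|e_1\cdot\omega|\dd\omega=2b_{d-1}$ with $b_{d-1}$. The mass of the atom determines $\lambda$, so the two values must agree, as they do in \cite[Theorem 3.1]{Go2}. Theorem \ref{thm} covers both corrections: $\lambda=1$ keeps the particle system of \cite{DN}, and $\lambda=2$ keeps its equation.

Second, \cite{DN} equips the space of measures with the total variation norm, for which a moving atom is not continuous in time. Definition \ref{def:weak} asks only for weak continuity. Our uniqueness class therefore contains that of \cite{DN}.
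\end{remar}

\subsection{Strategy of the proof}

\begin{enumerate}
\item The weak solution is the law of a random flight whose free path \emph{lengths} are independent of each other and of its directions (Propositions \ref{prop:exist} and \ref{prop:uniq}).
\item Call a path \emph{good} if each collision point is farther than $2\eps$ from the lines of all non-adjacent flights. The random flight is good with probability $1-O(\rho(\eps))$ (Proposition \ref{prop:bad}).
\item The Lorentz gas realizes each good path with at least $e^{-\lambda b_d\eps}$ times its weight for the random flight (Proposition \ref{prop:lower}).
\item Between two probability measures, a one-sided bound is a bound in total variation. Mechanical trajectories with recollisions, multiple contacts or inelastic collapse thus never have to be examined.
\end{enumerate}

\section{Properties of the inelastic linear Boltzmann equation}

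\subsection{The random flight}

Fix $z=(x,v)$ with $v\neq0$, and set $(t_0,x_0,v_0)=(0,x,v)$. For $k\geq1$, given $\omega_1,\dots,\omega_{k-1}$, draw $\omega_k\in\Sph$ with density proportional to $(v_{k-1}\cdot\omega)_-$, and put $v_k=\kappa_{\omega_k}(v_{k-1})$. Independently of these, let $\ell_0,\ell_1,\dots$ be independent exponential variables of rate $\nu$. Define
\[
u_k=\frac{v_k}{|v_k|},\qquad x_{k+1}=x_k+\ell_ku_k,\qquad t_{k+1}=t_k+\frac{\ell_k}{|v_k|}.
\]
Flight $k$ goes from $x_k$ to $x_{k+1}$. The \emph{random flight} is the process
\[
Z_s=\big(x_k+(s-t_k)v_k,\ v_k\big),\qquad t_k\leq s<t_{k+1},
\]
and $\PP_z$, $\EE_z$ refer to its law. Let $N_t=\max\{k:t_k\leq t\}$ be the number of collisions up to time $t$, and $\Lambda_t$ the length traveled. If $v=0$ we set $Z_s=z$ and $N_t=0$. The speed never increases, so
\begin{equation}\label{poisson}
N_t\leq N_t^*:=\max\{k:\ell_0+\dots+\ell_{k-1}\leq t|v|\},
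\end{equation}
and $N^*_t$ is a Poisson variable of mean $\nu t|v|$. In particular $Z$ is defined for all times.

Given the first $k-1$ collisions, the pair $(t_k,\omega_k)$ has density
\begin{equation}\label{onestep}
\lambda(v_{k-1}\cdot\omega)_-\;e^{-\nu|v_{k-1}|(s-t_{k-1})},\qquad s>t_{k-1},\quad\omega\in\Sph,
\end{equation}
where the exponential is the conditional probability that $t_k>s$. Hence, on the event $\{N_t=k\}$, the collision parameters are distributed according to
\begin{equation}\label{density}
e^{-\nu\Lambda_t}\prod_{i=1}^k\lambda(v_{i-1}\cdot\omega_i)_-\dd\omega_i\dd t_i,\qquad0<t_1<\dots<t_k<t .
\end{equation}

\subsection{Existence and uniqueness of the weak solution}

Let $f_0$ be as in Theorem \ref{thm}. Existence is Dynkin's formula for the random flight.

\begin{propo}[Existence]\label{prop:exist}
The probability measures $g(t)=\int\PP_z(Z_t\in\cdot\,)f_0(\dd z)$ form a weak solution with initial datum $f_0$.
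\end{propo}

\begin{proof}
We have $\langle g(t),|v|\rangle\leq\langle f_0,|v|\rangle$, and $g$ is weakly continuous because a fixed time is almost surely not a collision time. For a test function $\Phi$, following the path gives
\[
0=\Phi(0,z)+\int_0^\infty\big[(\partial_s+v\cdot\nabla_x)\Phi\big](s,Z_s)\dd s+\sum_{k\geq1}\big[\Phi(t_k,x_k,v_k)-\Phi(t_k,x_k,v_{k-1})\big].
\]
By \eqref{onestep}, the $k$-th term of the sum has expectation $\EE_z\int_{t_{k-1}}^{t_k}\mathcal L\Phi(s,Z_s)\dd s$. We may sum over $k$, by \eqref{poisson} and because $\mathcal L\Phi$ is bounded with compact support. Integrating against $f_0$ gives \eqref{weak}.
\end{proof}

\noindent
For uniqueness we use the classical principle that a minimal solution of full mass is the only one \cite{Fe}.

\begin{propo}[Uniqueness]\label{prop:uniq}
Every weak solution $f$ with initial datum $f_0$ is equal to $g$.
\end{propo}

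\begin{proof}
Multiplying the test function in \eqref{weak} by smooth approximations of $\one_{[0,t]}$, we get
\begin{equation}\label{integrated}
\langle f(t),\Phi(t)\rangle=\langle f_0,\Phi(0)\rangle+\int_0^t\big\langle f(s),(\partial_s+v\cdot\nabla_x+\mathcal L)\Phi(s)\big\rangle\dd s .
\end{equation}
By mollification, this holds whenever $\Phi$, $\partial_s\Phi$ and $\nabla_x\Phi$ are continuous with compact support in $[0,t]\times\R^{2d}$.

\emph{Minimality.} Put $S_t\varphi(x,v)=e^{-\nu|v|t}\varphi(x+tv,v)$. For $\varphi\in\mathcal C_c^\infty(\R^{2d})$, the choice $\Phi(s)=S_{t-s}\varphi$ gives
\[
\langle f(t),\varphi\rangle=\langle f_0,S_t\varphi\rangle+\int_0^t\langle f(s),KS_{t-s}\varphi\rangle\dd s .
\]
Both sides are non-negative Radon measures evaluated on $\varphi$, so the identity extends to all Borel $\varphi\geq0$. We iterate it, drop the non-negative remainder, and recognize \eqref{density}:
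\[
\langle f(t),\varphi\rangle\geq\sum_{k\geq0}\int_{0<t_1<\dots<t_k<t}\langle f_0,S_{t_1}KS_{t_2-t_1}\cdots KS_{t-t_k}\varphi\rangle\dd t_1\cdots\dd t_k=\langle g(t),\varphi\rangle .
\]
Thus $f(t)\geq g(t)$. It remains to show that the mass $M(t)=\langle f(t),1\rangle$ equals $1$.

\emph{Conservation of mass.} This needs an argument only because Definition \ref{def:weak} does not require the first moment to be locally bounded in time. For $h>0$ let $\phi_h(v)=(1+h^2|v|^2)^{-1}$ and $\gamma=\nu/(2r)$. Then $\nu|v|\phi_h(rv)\leq\gamma/h$, and \eqref{scatt} gives
\[
0\leq\mathcal L\phi_h\leq\nu|v|\big(\phi_h(rv)-\phi_h(v)\big)\leq\nu|v|\,\phi_h(rv)\big(1-\phi_h(v)\big)\leq\frac\gamma h(1-\phi_h).
\]
Apply \eqref{integrated} to $\chi(z/n)\phi_h(v)$, where $\chi\in\mathcal C_c^\infty(\R^{2d})$ and $0\leq\chi\leq\chi(0)=1$, and let $n\to\infty$. The transport term is $O(1/n)$. The collision term converges pointwise and is bounded by $\gamma/h$. Hence $M_h(s)=\langle f(s),\phi_h\rangle$ satisfies
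\[
0\leq M_h'\leq\frac\gamma h(M-M_h).
\]
In particular $M=\lim_{h\to0}M_h$ is non-decreasing. For $0<h<t$, the function $w(s)=M(t)-M_h(s)$ therefore satisfies $w'\geq-\gamma w/h$ on $[t-h,t]$, and so
\[
0\leq\frac{M(t)-M(t-h)}h\leq\frac{w(t-h)}h\leq e^\gamma\,\frac{w(t)}h=e^\gamma\Big\langle f(t),\frac{h|v|^2}{1+h^2|v|^2}\Big\rangle .
\]
The last integrand is at most $|v|/2$ and tends to $0$ with $h$. By dominated convergence, the continuous function $M$ has left derivative zero at every $t>0$. It is therefore constant.
\end{proof}

\section{Rigorous derivation of the equation, via a lower bound}

Until the proof of Theorem \ref{thm}, we fix $t\geq0$, $0<\eps\leq1$ and $z=(x,v)$ with $v\neq0$.

\subsection{Eliminating recollisions and interferences}

Let $D_j=x_j+\R u_j$ be the line of flight $j$. The flights adjacent to the collision point $x_i$ are $i-1$ and $i$. The good event is
\[
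G=\big\{\dist(x_i,D_j)>2\eps\ \text{ for all }1\leq i\leq N_t\text{ and }0\leq j\leq N_t\text{ with }j\notin\{i-1,i\}\big\}.
\]

\begin{lemma}[Deflection in one collision]\label{lem}
Let $\theta_k\in[0,\pi]$ be the angle between $u_{k-1}$ and $u_k$. For every $k\geq1$,
\[
\EE_z\min\Big\{1,\frac{4\nu\eps}{\sin\theta_k}\Big\}\leq C\rho(\eps).
\]
\end{lemma}

\begin{proof}
Define the angle of incidence $\alpha$ by $\cos\alpha=-u_{k-1}\cdot\omega_k$. It has density $(d-1)\cos\alpha\,\sin^{d-2}\alpha$ on $(0,\pi/2)$. The vector
\[
\frac{v_k}{|v_{k-1}|}=u_{k-1}+(1+r)\cos\alpha\;\omega_k
\]
has norm at most $1$, and its component orthogonal to $u_{k-1}$ has norm $(1+r)\cos\alpha\sin\alpha$. Hence $\sin\theta_k\geq\cos\alpha\sin\alpha$, and the expectation is at most
\[
(d-1)\int_0^{\pi/2}\min\big\{1,\ 4\nu\eps\,(\sin\alpha)^{d-3}\big\}\dd\alpha .
\]
For $d\geq3$ the integral is at most $2\pi\nu\eps$. For $d=2$ we split it at $\alpha=\eps$ and use $\sin\alpha\geq2\alpha/\pi$, which gives the bound $\eps+2\pi\nu\eps\log(\pi/(2\eps))$.
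\end{proof}

\begin{propo}[Most paths are good]\label{prop:bad}
We have $\PP_z(G^c)\leq C\rho(\eps)(1+t|v|)^2$.
\end{propo}

\begin{proof}
Fix $i\geq1$ and $j\geq0$ with $j\notin\{i-1,i\}$, and let $n=\max(i,j)\geq2$. Let $m$ be the flight next to flight $j$ on the side of $x_i$:
\[
m=j-1\quad\text{if }i<j\quad\text{(recollision)},\qquad m=j+1\quad\text{if }i>j+1\quad\text{(interference)}.
\]
In both cases $\ell_mu_m$ is one of the terms of $x_i-x_j=\pm\sum_{\min(i,j)\leq k<n}\ell_ku_k$. If $\Pi$ is the orthogonal projection onto $u_j^\perp$, we thus have
\[
\dist(x_i,D_j)=|a+\ell_m\Pi u_m|,\qquad|\Pi u_m|=\sin\theta,
\]
where the vector $a$ does not depend on $\ell_m$, and $\theta=\theta_{\max(j,m)}$ is the angle between the consecutive flights $j$ and $m$.

Condition on all the directions and on all the lengths except $\ell_m$. The inequality $\dist(x_i,D_j)\leq2\eps$ confines $\ell_m$ to an interval of length $4\eps/\sin\theta$. The density of $\ell_m$ is bounded by $\nu$, so this has conditional probability at most $\min\{1,4\nu\eps/\sin\theta\}$.

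Moreover, $N_t\geq n$ implies $\sum_{k<n,\,k\neq m}\ell_k\leq t|v|$. This last event involves neither $\ell_m$ nor the directions, and its probability is $\PP_z(N_t^*\geq n-1)$. By independence and Lemma \ref{lem},
\[
\PP_z\big(N_t\geq n,\ \dist(x_i,D_j)\leq2\eps\big)\leq C\rho(\eps)\,\PP_z(N_t^*\geq n-1).
\]
Each value of $n$ comes from $2(n-1)$ pairs $(i,j)$. The union bound concludes the proof, since
\[
\sum_{n\geq2}2(n-1)\,\PP_z(N_t^*\geq n-1)=\EE_z\big[N_t^*(N_t^*+1)\big]=(\nu t|v|)^2+2\nu t|v|.\qedhere
\]
\end{proof}

\subsection{Comparing the Lorentz gas with the random flight}

We use the multivariate Mecke formula for the Poisson process \cite[Theorems 4.4 and 4.5]{LP}. For every measurable $H\geq0$,
\begin{equation}\label{mecke}
\EE_{\mu_\eps}\sum_{y}H\big(y,\,c\setminus\{y_1,\dots,y_k\}\big)=\mu_\eps^k\int_{(\R^d)^k}\EE_{\mu_\eps}H(y,c)\dd y,
\end{equation}
where the sum runs over the $k$-tuples $y=(y_1,\dots,y_k)$ of distinct points of $c$. The next proposition is Gallavotti's computation \cite{Ga}, kept as an inequality.

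\begin{propo}[Lower bound]\label{prop:lower}
For every Borel set $A\subset\R^{2d}$,
\[
\PP_{\mu_\eps}\big(\widetilde T^t_{c,\eps}(z)\in A\big)\geq e^{-\lambda b_d\eps}\;\PP_z\big(G\cap\{Z_t\in A\}\big).
\]
\end{propo}

\begin{proof}
\emph{Integrating out the scatterers that are not hit.} For $k\geq0$, let $\mathcal A_k$ be the set of $k$-tuples $y$ of distinct points with the following property: among the scatterers centered at $y_1,\dots,y_k$ alone, the flow from $z$ is defined on $[0,t]$, hits each of them exactly once, in this order, and ends in $A$. Let $\Lambda(y)$ be the length of this trajectory and $\mathcal T(y)\subset\R^d$ its closed $\eps$-neighborhood.

The $\eps$-neighborhood of a segment of length $\ell$, minus the ball of radius $\eps$ around its first endpoint, has volume $b_{d-1}\eps^{d-1}\ell$. Adding the segments one at a time, we find
\begin{equation}\label{tube}
\mu_\eps|\mathcal T(y)|\leq\lambda b_d\eps+\nu\Lambda(y).
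\end{equation}

Suppose that $c$ contains a tuple $y\in\mathcal A_k$ and has no other point in $\mathcal T(y)$. Then the other scatterers are never touched, and the flow in $c$ follows the same trajectory. So $\widetilde T^t_{c,\eps}(z)\in A$, and $y$ is the ordered list of the scatterers that are hit. In particular there is at most one such pair $(k,y)$. Since $c$ avoids a given set $B$ with probability $e^{-\mu_\eps|B|}$, \eqref{mecke} and \eqref{tube} give
\begin{equation}\label{lower}
\PP_{\mu_\eps}\big(\widetilde T^t_{c,\eps}(z)\in A\big)\geq\sum_{k\geq0}\mu_\eps^k\int_{\mathcal A_k}e^{-\mu_\eps|\mathcal T(y)|}\dd y\geq e^{-\lambda b_d\eps}\sum_{k\geq0}\mu_\eps^k\int_{\mathcal A_k}e^{-\nu\Lambda(y)}\dd y .
\end{equation}

\emph{Parametrizing the scatterers that are hit.} We substitute, successively for $i=1,\dots,k$,
\[
y_i=x_i-\eps\omega_i,\qquad x_i=x_{i-1}+(t_i-t_{i-1})v_{i-1},\qquad v_i=\kappa_{\omega_i}(v_{i-1}),
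\]
with $t_{i-1}<t_i<t$ and $v_{i-1}\cdot\omega_i<0$. When the earlier parameters are fixed, the map $(t_i,\omega_i)\mapsto y_i$ is injective, because the projection of $y_i$ onto $v_{i-1}^\perp$ determines $\omega_i$. Its Jacobian is $\eps^{d-1}|v_{i-1}\cdot\omega_i|$. We restrict each integration to the range of this map, which can only decrease \eqref{lower}. On that range,
\begin{equation}\label{jacobian}
\mu_\eps\dd y_i=\lambda(v_{i-1}\cdot\omega_i)_-\dd\omega_i\dd t_i .
\end{equation}

\emph{Good paths are mechanical.} Suppose that the parameters $(t_i,\omega_i)_{i\leq k}$ describe a path in $G\cap\{N_t=k,\ Z_t\in A\}$. We claim that during $[0,t]$ it meets the $i$-th scatterer only at time $t_i$. That scatterer lies within distance $2\eps$ of $x_i$, so it misses the flights $j\notin\{i-1,i\}$ by the definition of $G$. It also lies in the half-space $\{\xi:(\xi-x_i)\cdot\omega_i\leq0\}$. The flights $i-1$ and $i$ meet this half-space only at $x_i$, because $v_{i-1}\cdot\omega_i<0$ and $v_i\cdot\omega_i=-r\,v_{i-1}\cdot\omega_i>0$. This proves the claim.

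The normal at $x_i$ is $\omega_i$, so the path is the trajectory of the flow among $y_1,\dots,y_k$. Hence $y\in\mathcal A_k$ and $\Lambda(y)=\Lambda_t$. By \eqref{jacobian} and \eqref{density}, the $k$-th term of the last sum in \eqref{lower} is at least $\PP_z(G\cap\{N_t=k,\ Z_t\in A\})$. We conclude by summing over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Propositions \ref{prop:exist} and \ref{prop:uniq}, the unique weak solution is $f=g$. By Propositions \ref{prop:bad} and \ref{prop:lower}, for every Borel set $A$,
\[
\PP_z(Z_t\in A)-\PP_{\mu_\eps}\big(\widetilde T^t_{c,\eps}(z)\in A\big)\leq\lambda b_d\eps+\PP_z(G^c)\leq C\rho(\eps)(1+t|v|)^2 .
\]
The left-hand side is also at most $1$, and it vanishes when $v=0$. We integrate against $f_0$. Since $f(t)$ and $f_\eps(t)$ are probability measures,
\[
\|f_\eps(t)-f(t)\|_{TV}=2\sup_A\big[f(t)(A)-f_\eps(t)(A)\big],
\]
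and \eqref{main} follows. Finally, \eqref{quarter} follows from $\min\{1,a\}\leq\sqrt a$ and $\rho(\eps)\leq2\sqrt\eps$.
\end{proof}

\begin{remar}
For $d\geq3$ the order $\eps$ in \eqref{main} is optimal. If $f_0=\delta_{(x,v)}$ with $v\neq0$ and $t>0$, the point $(x+tv,v)$ has mass $e^{-\nu|v|t}$ under $f(t)$ and mass $e^{-\nu|v|t-\lambda b_d\eps}$ under $f_\eps(t)$.
\end{remar}

\section{Conclusion}

We have derived the inelastic linear Boltzmann equation from one lower bound and one geometric estimate. Section 4 uses three properties of the collision law: the speed does not increase, the particle leaves the scatterer it hits, and a single deflection is rarely close to $0$ or $\pi$. Dissipation changes the time at which each point of the path is reached, but the free path lengths remain independent exponential variables, and the estimate relies on these lengths.

The paper \cite{DN} contains further results, notably the almost sure well-posedness of the flow at fixed $\eps$ and the construction of strong solutions. They are not needed for the derivation, and we have not reproved them.

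\end{document}
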